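# Stationary distributions of McKean–Vlasov equations from one Euler step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of S.-Q. Zhang's existence theorem for stationary distributions of distribution dependent SDEs. Schauder's theorem is applied to a single Euler step, projected onto a ball. A Taylor expansion bounds the moments of the fixed points, and a discrete Gronwall estimate shows that their limit is stationary. No ergodic theory is used, not even the Krylov–Bogoliubov theorem. Two of Zhang's hypotheses, one of them the non-degeneracy of the noise, turn out to be unnecessary. His non-uniqueness criterion follows from the existence theorem by a retraction.

## 1. The theorem

Let $W$ be a $d$-dimensional Brownian motion and consider

$$
dX_t=b(X_t,\mathscr L_{X_t})\,dt+\sigma(X_t,\mathscr L_{X_t})\,dW_t \tag{1}
$$

on $\mathbb R^d$, where $\mathscr L_{X_t}$ is the law of $X_t$. A probability measure $\mu$ is a *stationary distribution* if (1) has a solution with $\mathscr L_{X_t}=\mu$ for all $t\ge0$.

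Write $\mu(f)=\int f\,d\mu$ and $\|\mu\|_p=\mu(|\cdot|^p)^{1/p}$. Let $\mathscr P^p$ and $\mathscr P^p_M$ be the sets of probability measures with $\|\mu\|_p<\infty$ and $\|\mu\|_p\le M$, respectively. Convergence of measures always means weak convergence. Matrices carry the Hilbert–Schmidt norm, and $B_R=\{|x|\le R\}$.

Fix $r_2\ge r_1\ge0$, $r_3>0$, $C_1>0$ and $C_2,\dots,C_6\ge0$. Put

$$
p=1+r_2,\qquad k=r_2-r_1,\qquad A=C_1-kC_4,\qquad D=C_3+kC_5 .
$$

We make the following assumptions, for all $x\in\mathbb R^d$ and $\mu\in\mathscr P^p$.

**(H1)** $\;2\langle b(x,\mu),x\rangle+\|\sigma(x,\mu)\|^2\le -C_1|x|^{1+r_1}+C_2+C_3\|\mu\|_p^{r_3}$.

**(H2)** The maps $b(\cdot,\mu)$ and $\sigma(\cdot,\mu)$ are locally Lipschitz, with constants that may depend on $\mu$, and

$$
\|\sigma(x,\mu)\|^2\le C_4|x|^{1+r_1}+C_5\|\mu\|_p^{r_3}+C_6 .
$$

**(H3)** For every $M$, if $\mu_n\to\mu$ in $\mathscr P^p_M$, then $b(\cdot,\mu_n)\to b(\cdot,\mu)$ and $\sigma(\cdot,\mu_n)\to\sigma(\cdot,\mu)$ locally uniformly.

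**(P)** $\;r_3\le1+r_1$ and $A>0$. If $r_3=1+r_1$, then also $D<A$.

**Theorem 1.** *Under (H1)–(H3) and (P), equation (1) has a stationary distribution in $\mathscr P^p$.*

This contains the main theorem of Zhang [1], which is the first theorem of Section 2 in the May 2021 version. The range of parameters is the same, including $r_1=0$ and the critical case $r_3=1+r_1$.

Zhang assumes in addition that $\sigma\sigma^*>0$ and that $|b(x,\mu)|\le C_\mu(1+|x|^{r_1})$. His bound on $\sigma$ has the exponent $(1\wedge r_1)+r_1$ in place of $1+r_1$. It implies ours after enlarging $C_6$, a constant that does not occur in (P).

## 2. Earlier proofs and what is new

The established method freezes the measure. For each $\mu$ one studies the ordinary SDE with coefficients $b(\cdot,\mu),\sigma(\cdot,\mu)$ and constructs its invariant measures. One then seeks a $\mu$ that is invariant for its own frozen equation.

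- Zhang [1] uses the strong Feller property, irreducibility and exponential ergodicity to show that the frozen invariant measure is unique and continuous in $\mu$. He then applies Schauder's theorem. Earlier, Bogachev, Röckner and Shaposhnikov [2, §4] used the freezing method for stationary Fokker–Planck equations.
- Hua, Wang and Xie [3] allow rougher coefficients and a more general Lyapunov condition, assuming local ellipticity. They obtain continuity of the fixed point map from uniqueness of the frozen invariant measure and stability estimates for the frozen equations.
- Bao, Scheutzow and Yuan [4] avoid uniqueness and ellipticity by applying Kakutani's theorem to the set of all frozen invariant measures. Their theorem concerns delay equations under a global one-sided Lipschitz condition and does not contain Theorem 1. Their scheme is the most economical earlier one that I know.

Sun and Wong [5] work instead with the nonlinear semigroup of (1). They assume that it is well defined and Wasserstein continuous, which is not among our hypotheses.

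**The new point is to take the fixed point after one time step, instead of after infinite time.** Like the proofs in [1, 3, 4], ours has a Lyapunov computation, a fixed point theorem and a finite-time comparison estimate. Those proofs also need all of the following:

1. Markov semigroups and invariant measures for a whole family of frozen equations;
2. moment estimates for these invariant measures, to find a compact set that is mapped into itself;
3. continuity, or a closed graph, for their dependence on $\mu$;
4. either a uniqueness theorem for invariant measures or a set-valued fixed point theorem.

None of these four appears below. Our map is given by a formula, is visibly continuous, and preserves its domain by definition. Moments are estimated only at its fixed points, by one Taylor expansion. The proof solves just one SDE, the one that turns out to be the stationary solution.

The individual tools are known. Fixed point existence for nonlinear Markov chains on a compact space is standard [6]. Projected Euler schemes appear in [7], and convergence of Euler schemes under local conditions in [8]. Passing to limits of stationary chains is classical in the linear theory [9, §4.9]. Lyapunov conditions integrated against the measure, like (2) below, appear in [10]. The contribution is their combination into a proof of Theorem 1, and the deduction of the non-uniqueness criterion in Section 4. The separate extension to singular drifts in [1, §3] is not treated here.

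Besides the Itô isometry, the proof of Theorem 1 uses three textbook facts.

- **Schauder–Tychonoff.** A continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. We apply this to the set $\mathscr P(B_n)$ of probability measures on $B_n$, which is compact and metrizable in the weak-\* topology of $C(B_n)^*$.
- **Prokhorov–Skorokhod.** A tight sequence of laws on $\mathbb R^d$ has a subsequence that can be realized by almost surely convergent random variables.
- **Existence for ordinary SDEs** [11, Theorem 3.1.1]. Suppose the coefficients are locally Lipschitz and $2\langle b(x),x\rangle+\|\sigma(x)\|^2\le C(1+|x|^2)$. Then there is a unique global strong solution from every initial value independent of $W$.

## 3. Proof of Theorem 1

Write $c=(b,\sigma)$, with $|c|^2=|b|^2+\|\sigma\|^2$, and

$$
L_\mu f=\langle b(\cdot,\mu),\nabla f\rangle+\tfrac12\operatorname{tr}\big(\sigma\sigma^*(\cdot,\mu)\nabla^2f\big).
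$$

Let $\pi_n$ be the nearest point projection onto $B_n$. It is $1$-Lipschitz, fixes the points of $B_n$, and satisfies $|\pi_n x|=n\wedge|x|$.

### Step 1. The Lyapunov inequality

Let $q=k+2$ and $V(x)=|x|^q$. Then $V\in C^2$, $\nabla V=q|x|^kx$ and $\nabla^2V\le q(1+k)|x|^kI$. With $m=\|\mu\|_p$ and $C_0=C_2+kC_6$, (H1) and (H2) give

$$
L_\mu V\le\tfrac q2|x|^k\big(2\langle b,x\rangle+(1+k)\|\sigma\|^2\big)
\le\tfrac q2\big(-A|x|^p+(C_0+Dm^{r_3})|x|^k\big).
$$

Integrate against $\mu$ itself. Since $0\le k<p$, we have $\mu(|\cdot|^k)\le m^k$, so

$$
\mu(L_\mu V)\le\tfrac q2\,m^k\big(-Am^{1+r_1}+C_0+Dm^{r_3}\big).
$$

By (P), the right side tends to $-\infty$ as $m\to\infty$. Hence there is an $M$ such that, for every compactly supported $\mu$,

$$
\mu(L_\mu V)\ge-1\quad\Longrightarrow\quad\|\mu\|_p\le M. \tag{2}
$$

### Step 2. A fixed point of one Euler step

Fix $n\ge1$ and $h>0$. For $\mu\in\mathscr P(B_n)$, take $\xi\sim\mu$ independent of $W$ and define

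$$
\Psi_{n,h}(\mu)=\text{the law of }\ \pi_n\big(\xi+h\,b(\xi,\mu)+\sigma(\xi,\mu)W_h\big).
$$

This measure again lies in $\mathscr P(B_n)$.

By (H2) and (H3), $c$ is jointly continuous on the compact space $B_n\times\mathscr P(B_n)$. For $f\in C(B_n)$, the function

$$
\varphi(x,\mu)=\mathbb E f\big(\pi_n(x+hb(x,\mu)+\sigma(x,\mu)W_h)\big)
$$

is therefore continuous, hence uniformly continuous, on that space. So $\Psi_{n,h}(\mu)(f)=\mu(\varphi(\cdot,\mu))$ is continuous in $\mu$. By Schauder–Tychonoff, $\Psi_{n,h}$ has a fixed point.

### Step 3. The fixed points have bounded moments

For a fixed vector $b$ and matrix $\sigma$, put $v=\sqrt h\,b+\sigma W_1$. Taylor's formula gives

$$
\frac{\mathbb EV(x+hb+\sigma W_h)-V(x)}h
=\langle b,\nabla V(x)\rangle+\int_0^1(1-u)\,\mathbb E\big\langle\nabla^2V(x+u\sqrt h\,v)\,v,v\big\rangle\,du .
$$

Since $\nabla^2V$ is continuous and of polynomial growth, the right side is jointly continuous in $(h,x,b,\sigma)$, up to and including $h=0$. At $h=0$ it equals $\langle b,\nabla V(x)\rangle+\frac12\operatorname{tr}(\sigma\sigma^*\nabla^2V(x))$.

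As $c$ is bounded on $B_n\times\mathscr P(B_n)$, we can choose $h_n\in(0,1/n]$ so that on this set

$$
\mathbb EV\big(x+h_nb(x,\mu)+\sigma(x,\mu)W_{h_n}\big)\le V(x)+h_n\big(L_\mu V(x)+1\big).
$$

Let $\mu_n$ be a fixed point of $\Psi_{n,h_n}$. Since $V\circ\pi_n\le V$,

$$
\mu_n(V)=\Psi_{n,h_n}(\mu_n)(V)\le\mu_n(V)+h_n\big(\mu_n(L_{\mu_n}V)+1\big).
$$

Thus $\mu_n(L_{\mu_n}V)\ge-1$, and (2) gives $\|\mu_n\|_p\le M$.

In particular $(\mu_n)$ is tight. Along a subsequence, take random variables $\xi_n\sim\mu_n$ with $\xi_n\to\xi$ almost surely, and take $W$ independent of all of them. From now on $\mu$ denotes the law of $\xi$. By Fatou's lemma, $\mu\in\mathscr P_M^p$.

### Step 4. The limit is stationary

By (H1) and (H2), the ordinary SDE

$$
dX_t=b(X_t,\mu)\,dt+\sigma(X_t,\mu)\,dW_t,\qquad X_0=\xi,
$$

has a global strong solution. Fix $t>0$. It suffices to show that $X_t\sim\mu$, for then $X$ solves (1).

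Suppressing $n$, write $h=h_n$, $t_j=jh$ and $J=\lfloor t/h\rfloor$. Define

$$
Y_0=\xi_n,\qquad Y_{j+1}=\pi_n\big(Y_j+h\,b(Y_j,\mu_n)+\sigma(Y_j,\mu_n)(W_{t_{j+1}}-W_{t_j})\big).
$$

Every $Y_j$ has law $\mu_n$, because $\mu_n$ is a fixed point. So it is enough to prove that $Y_J\to X_t$ in probability.

Fix $R>0$, let $n\ge R$, and put $\tau=\inf\{s\ge0:|X_s|\ge R\}$. Let $K$ be a Lipschitz constant of $c(\cdot,\mu)$ on $B_{R+1}$. By (H3),

$$
\delta_n:=\sup_{B_{R+1}}|c(\cdot,\mu_n)-c(\cdot,\mu)|\to0 .
$$

Below, $C$ denotes constants independent of $n$ and $j$. Consider the truncated error

$$
Z_j=\mathbf 1_{\{t_j<\tau\}}\,\pi_1(Y_j-X_{t_j}),\qquad e_j=\mathbb E|Z_j|^2,
$$

and, for $t_j\le s<t_{j+1}$, the bounded adapted process

$$
(\beta_s,\eta_s)=\mathbf 1_{\{s<\tau,\ |Y_j-X_{t_j}|<1\}}\big(c(Y_j,\mu_n)-c(X_s,\mu)\big).
$$

By the triangle inequality,

$$
|(\beta_s,\eta_s)|\le\delta_n+K|Z_j|+K|X_{s\wedge\tau}-X_{t_j\wedge\tau}| .
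$$

The last term has second moment at most $Ch$, since $c(\cdot,\mu)$ is bounded on $B_R$. Hence

$$
\mathbb E|(\beta_s,\eta_s)|^2\le C(\delta_n^2+e_j+h). \tag{3}
$$

Moreover, almost surely,

$$
|Z_{j+1}|\le\Big|Z_j+\int_{t_j}^{t_{j+1}}\eta_s\,dW_s+\int_{t_j}^{t_{j+1}}\beta_s\,ds\Big|. \tag{4}
$$

To see this, distinguish three cases.

- If $\tau\le t_{j+1}$, the left side is $0$.
- If $\tau>t_{j+1}$ and $|Y_j-X_{t_j}|\ge1$, the right side is $1$.
- Otherwise the right side is the distance from $X_{t_{j+1}}$ to the Euler step before projection. Projection does not increase this distance, because $X_{t_{j+1}}\in B_n$.

Square (4) and use $|y+z|^2\le(1+h)(|y|^2+|z|^2/h)$ with $z=\int\beta_s\,ds$. The Itô isometry, the Cauchy–Schwarz inequality and (3) give

$$
e_{j+1}\le(1+h)\Big(e_j+\int_{t_j}^{t_{j+1}}\mathbb E|(\beta_s,\eta_s)|^2ds\Big)\le(1+Ch)\,e_j+Ch(\delta_n^2+h).
$$

By iteration, $e_J\le \exp(Ct)\,(e_0+\delta_n^2+h)$. This tends to $0$, since $e_0\le\mathbb E(1\wedge|\xi_n-\xi|^2)\to0$. Therefore

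$$
\limsup_{n\to\infty}\mathbb E\big(1\wedge|Y_J-X_{t_J}|^2\big)\le\mathbb P(\tau\le t).
$$

The paths of $X$ are continuous, so the right side tends to $0$ as $R\to\infty$, and $X_{t_J}\to X_t$ as $n\to\infty$. Thus $Y_J\to X_t$ in probability, and $\mathscr L_{X_t}=\lim\mu_n=\mu$. ∎

## 4. Non-uniqueness as a corollary

Zhang proves his non-uniqueness criterion by repeating the fixed point argument on a smaller set. It can instead be deduced from the statement of Theorem 1.

Let $a\in\mathbb R^d$, $0<\gamma_1\le\gamma_2<p$ and $0<\kappa_1\le\kappa_2$. Put $N_i(\mu)=\mu(|\cdot-a|^{\gamma_i})^{1/\gamma_i}$, $N=(N_1,N_2)$, and

$$
S_a=\{\mu\in\mathscr P^p:\ N_1(\mu)\le\kappa_1,\ N_2(\mu)\le\kappa_2\}.
$$

**Theorem 2.** *Assume (H1)–(H3) and (P). Let $g_1,g_2$ be real functions on $[0,\infty)\times[0,\infty)^2$, and put $g(r,w)=g_1(r,w)+g_2(r^{\gamma_2/\gamma_1},w)$. Suppose that $g_1,g_2,g$ are continuous and convex in $r$, and that for all $x\in\mathbb R^d$ and $\mu\in\mathscr P^p$,*

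$$
2\langle b(x,\mu),x-a\rangle+\|\sigma(x,\mu)\|^2\le-g\big(|x-a|^{\gamma_1},N(\mu)\big). \tag{5}
$$

*Suppose also that, whenever $0\le w_1\le w_2\le\kappa_2$ and $w_1\le\kappa_1$,*

$$
g(r^{\gamma_1},w)>0\quad\text{for }r\ge\kappa_1, \tag{6}
$$

$$
g_2(r^{\gamma_2},w)+\inf_{0\le u\le\kappa_1}g_1(u^{\gamma_1},w)>0\quad\text{for }r\ge\kappa_2. \tag{7}
$$

*Then $S_a$ contains a stationary distribution. If these assumptions hold at two points $a_1,a_2$ with $|a_1-a_2|\ge2\kappa_1$, then $S_{a_1}\cap S_{a_2}=\emptyset$, so (1) has at least two stationary distributions.*

In [1] the required separation is $|a_1-a_2|>4\kappa_1$.

*Proof.* Define a retraction $\rho$ of $\mathscr P^p$ onto $S_a$ by

$$
\rho(\mu)=\theta\mu+(1-\theta)\delta_a,\qquad
\theta^{-1}=\max\big\{1,\ (N_1(\mu)/\kappa_1)^{\gamma_1},\ (N_2(\mu)/\kappa_2)^{\gamma_2}\big\},
$$

where $\delta_a$ is the Dirac mass at $a$. Since $\gamma_i<p$, uniform integrability makes $N_i$, and hence $\rho$, continuous on every $\mathscr P^p_M$. Also $\|\rho(\mu)\|_p\le\|\mu\|_p\vee|a|$. So the coefficients $b(x,\rho(\mu))$, $\sigma(x,\rho(\mu))$ satisfy the hypotheses of Theorem 1, with larger $C_2$ and $C_6$.

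Let $X$ be a solution for these coefficients with constant law $\mu\in\mathscr P^p$. We show that $\mu\in S_a$. Then $\rho(\mu)=\mu$, and $X$ solves (1).

Put $w=N(\rho(\mu))$. We have $w_i\le\kappa_i$, and $w_1\le w_2$ by Hölder's inequality, so (6) and (7) apply to $w$. Let

$$
U(x)=|x-a|^2,\qquad G(x)=g(|x-a|^{\gamma_1},w),\qquad f_n=n(1-e^{-U/n}).
$$

By continuity and (6), $G$ is bounded below. By (5),

$$
L_{\rho(\mu)}f_n\le e^{-U/n}L_{\rho(\mu)}U\le-e^{-U/n}G .
$$

The function $f_n$ is bounded, and so is $\sigma^*(\cdot,\rho(\mu))\nabla f_n$, by (H2). Since $X_0$ and $X_1$ have the same law, Itô's formula gives $\mu(e^{-U/n}G)\le0$. Fatou's lemma then gives $\mu(G)\le0$.

Jensen's inequality, applied to $g$ and then to $g_1$ and $g_2$ separately, yields

$$
g\big(N_1(\mu)^{\gamma_1},w\big)\le0,\qquad
g_1\big(N_1(\mu)^{\gamma_1},w\big)+g_2\big(N_2(\mu)^{\gamma_2},w\big)\le0 .
$$

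The first inequality and (6) give $N_1(\mu)<\kappa_1$. The second and (7) then give $N_2(\mu)<\kappa_2$. Thus $\mu\in S_a$.

Finally, suppose that $\nu\in S_{a_1}\cap S_{a_2}$, and let $x=(a_1+a_2)/2$. Since $|x-a_i|\ge\kappa_1$, (5) and (6) give $\langle b(x,\nu),x-a_i\rangle<0$ for both $i=1,2$. This is impossible, because $x-a_1=-(x-a_2)$. ∎

## 5. Two remarks

**The proof needs dissipativity only on average.** In Section 3, the growth bounds and (P) served only to establish (2) and to rule out explosion. So the conclusion of Theorem 1 holds for all locally Lipschitz coefficients that satisfy (H3), satisfy (2) for some $V=|x|^q$ with $q\ge2$, and obey

$$
2\langle b(x,\mu),x\rangle+\|\sigma(x,\mu)\|^2\le C_\mu(1+|x|^2).
$$

For example, take $d=1$, $p=4$, $q=2$, a constant $\sigma$, and

$$
b(x,\mu)=x-x^3-\int|x-y|^{5/2}(x-y)\,\mu(dy).
$$

Local Lipschitz continuity and (H3) hold because the kernel is $C^1$ and grows with exponent $7/2<4$. The non-explosion bound holds because $b(x,\mu)-x$ decreases in $x$. Antisymmetry of the kernel gives $\mu(L_\mu V)\le2\|\mu\|_4^2-2\|\mu\|_4^4+\sigma^2$, and hence (2).

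Yet no choice of constants satisfies both (H1) and (P) in this example. As $y\to\infty$, testing at $(x,\mu)=(y,\delta_y)$ forces $1+r_1\le4$, while testing at $(y/2,\delta_y)$ forces $r_3\ge9/2$.

**Theorem 1 contains Brouwer's theorem.** Given a continuous $f:B_1\to B_1$, take $\sigma=I$ and

$$
b(x,\mu)=-x+f\Big(\pi_1\Big(\int y\,\mu(dy)\Big)\Big).
$$

The hypotheses hold with $r_1=r_2=r_3=1$, and the mean of a stationary distribution is a fixed point of $f$. Any proof of Theorem 1 must therefore contain a topological ingredient at least as strong as Brouwer's theorem. In ours it is confined to Step 2.
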